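\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{cite}
\newcommand{\mode}{{}_0S_2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Probing Supermassive Black Hole Binaries with the Double Resonance
of the Earth and a Laser-Ranged Satellite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coalescing supermassive black hole binary (SMBHB) permanently changes the period of a laser-ranged satellite. Existing forecasts let its gravitational wave (GW) act on the orbit alone. We show that the wave also excites the Earth's free oscillation $\mode$, whose gravity field amplifies the change of period by a factor of about 69 on a circular orbit of period 103.15 minutes, and about 6 for the satellite Starlette. We derive the long-arc signal-to-noise ratio (SNR) in closed form, including the station geometry, the orbit fit and white force noise. We also prove an upper bound on the orientation-averaged SNR of an inspiral for every Keplerian orbit about a point-mass Earth, whatever its size and eccentricity. At equal ranging noise the tuned orbit exceeds this bound by a factor of 33, and Starlette exceeds it by 2.7. For a redshifted total mass of $10^7M_\odot$, 3~mm ranging and a two-year arc, the distance at ${\rm SNR}=5$ is 19~Gpc, compared with at most 0.56~Gpc under the bound and 5~Mpc for the original LAGEOS~2 scheme. Like the earlier forecasts, these distances assume that all other perturbations are modeled. We quantify this assumption, which is far from being met today.
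\end{abstract}

\section{Introduction}

Since GW150914~\cite{GW150914}, ground-based interferometers have made the detection of stellar-mass mergers routine, and pulsar timing has found evidence of a nHz background~\cite{NG15}. Coalescing SMBHBs radiate between these two bands. They are principal targets of LISA and Taiji~\cite{LISA}, which will not fly before the 2030s. It is therefore worth asking how much can be learned from satellite laser ranging (SLR).

The resonant absorption of GWs by an orbit has been studied since the 1970s~\cite{early,Turner}, and was developed into a probe of stochastic backgrounds in Refs.~\cite{Hui,BJ}. Du, Deng, Bian, Luo and Xu~\cite{Du} applied it to individual SMBHB mergers. For a satellite of period $P$ and eccentricity $e$ whose semi-major axis changes by $\Delta a$, they found that the geocentric distance gives the SNR
\begin{equation}\label{eq:Du}
\rho^2\approx\frac{\Delta a^2}{\sigma^2t_s}\left(T+\frac{3\pi^2e^2}{2P^2}T^3\right).
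\end{equation}
Here $T$ is the time since the event, and the normal points have precision $\sigma$ and mean spacing $t_s$.

Later work has sought more sensitivity through the choice of orbit. Foster et al.~\cite{Foster} gave a general time-resolved theory of the orbital dephasing and identified high eccentricity as the most promising choice. This led to the GUEST concept~\cite{GUEST}, with $e=0.75$, whose sensitivity was obtained by simulated orbit determination. Parameter estimation for inspirals is treated in Ref.~\cite{Vanv}, and source populations and confusion noise in Ref.~\cite{Gout}. Resonances of geocentric constellations are considered in Ref.~\cite{const}. In these studies the wave acts only on the separation of the Earth and the satellite. We call this the \emph{point-mass} response.

The Earth is itself a resonant antenna, as was recognized long ago~\cite{Weber,modes}, and the searches based on this idea read its motion with instruments on the ground. Separately, Ghobadi-Far et al.~\cite{GF} computed how free oscillations excited by earthquakes perturb the GRACE satellites. In this work we join the two effects. The frequency of the mode $\mode$ happens to be close to twice the orbital frequency of a low satellite. The satellite can then serve as a second resonator that reads out the first, much like the transducer of a bar detector~\cite{Paik}. To our knowledge this part of the GW response has not been considered before.

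We obtain three results. The first is the amplification factor, Eq.~(\ref{eq:gain}). The second is an SNR formula, Eq.~(\ref{eq:snr}), which extends the growing term of Eq.~(\ref{eq:Du}) to any eccentricity and line of sight, an unknown initial orbit and random forces. The third is a bound on all orbits with the point-mass response, Eq.~(\ref{eq:bound}). Since the amplified signal exceeds this bound, the improvement could not be obtained by further optimization of the orbit in the earlier framework. The work is analytical, and all forecasts are evaluations of the formulae given.

\section{Theoretical Tools}

Let $\mu=GM_\oplus$, $R=6371$~km and $\Omega_\oplus=2\pi\times11.606~\mu$Hz describe the Earth. The satellite has position $\bm x$, velocity $\bm v$, mean motion $n=2\pi/P$, inclination $I$, node $\Omega$ and argument of latitude $\theta$. We work to first order in the GW about a Keplerian orbit, and keep the Earth's oblateness $J_2$ only in the resonance frequencies. Fourier transforms are $\tilde g(\omega)=\int g\,e^{i\omega t}dt$.

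A perturbing acceleration $\bm F$ changes the specific orbital energy by $\Delta E=\int\bm v\cdot\bm F\,dt$. We describe it by the drive $j$ and the kick $V$,
\begin{equation}\label{eq:kick}
j(t)=-\frac{3\,\bm v\cdot\bm F}{na},\qquad
V=\int j\,dt=-\frac{3\Delta E}{na}=-\frac32\,n\,\Delta a .
\end{equation}
On a circular orbit, $V$ is the speed at which the satellite afterwards drifts away from its predicted position.

In the freely falling frame of the geocenter, the GW exerts the acceleration $\nabla U$, with
\begin{equation}
U=\tfrac14\ddot h_{ij}x^ix^j=r^2\sum_{m=-2}^{2}U_m(t)\,Y_{2m}.
\end{equation}
The harmonics refer to non-rotating equatorial axes. This acceleration acts on every mass element of the Earth as well as on the satellite, and the deformed Earth produces a potential of its own. At radius $a$ the total potential follows from the replacement $\tilde U_m\to A_m\tilde U_m$, where
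\begin{equation}\label{eq:Am}
A_m(\omega)=1+\left(\frac Ra\right)^5K_m(\omega-m\Omega_\oplus)
\end{equation}
and $K_m$ is the dynamical Love number. Near $\mode$ it is (Appendix~\ref{app:A})
\begin{equation}\label{eq:K}
K_m(\omega)\simeq\frac{b\,\omega_0^2}{(\omega_m-\omega-i\Gamma)(\omega_{-m}+\omega+i\Gamma)},
\qquad \Gamma=\frac{\omega_0}{2Q}.
\end{equation}
The measured quality factor is $Q\approx500$, so $1/\Gamma\approx6$ days. The five singlets have the Earth-fixed frequencies~\cite{singlets}
\begin{equation}
\frac{\omega_m}{2\pi}=299.95,\ 304.61,\ 309.27,\ 313.84,\ 318.43\ \mu{\rm Hz}
\quad (m=2,1,0,-1,-2).
\end{equation}
Positive $m$ here means an eastward pattern, which is opposite to the seismological labeling. A sum rule confines the strength of the mode to $0.27\le b\le0.30$, and we use the lower value.

Let ``rms'' denote the root mean square over the direction and orientation of the source and over the orbital phase of the satellite. For a circular orbit and a source spectrum that is smooth near $2n$, Appendix~\ref{app:A} shows that the rms kick is the point-mass value multiplied by $\A$, where
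\begin{equation}\label{eq:gain}
\A^2=\sum_{m=-2}^{2}\binom{4}{2+m}\cos^{4+2m}\!\frac I2\;\sin^{4-2m}\!\frac I2\;
\big|A_m(2\dot\theta+m\dot\Omega)\big|^2 .
\end{equation}
The secular rates are~\cite{Kaula} $\dot\theta=n[1+\gamma(4\cos^2I-1)]$ and $\dot\Omega=-n\gamma\cos I$, with $\gamma=\frac32J_2(6378~{\rm km}/a)^2$.

The orbit is in resonance with the eastward singlet when $2(\dot\theta+\dot\Omega)=\omega_2+2\Omega_\oplus=2\pi\times323.16~\mu$Hz. For an equatorial orbit this means a sidereal period of 103.15 minutes and $a\approx7290$~km, and then
\begin{equation}\label{eq:tuned}
\A\simeq\big|1+i\,bQ(R/a)^5\big|\approx69 .
\end{equation}
We call this the \emph{tuned} orbit. The gain is large because the chirp passes within hours, whereas the Earth keeps ringing, and keeps pulling the satellite in phase, for about six days. The half-power tolerance on $a$ is $\pm4.6$~km. On an inclined tuned orbit the gain is reduced by $\cos^4(I/2)$.

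\section{Examples of merging SMBHBs}

Our first example is the target source of Ref.~\cite{Du} (\textbf{TS}): two black holes of $4\times10^7M_\odot$ at $z=0.08105$. That work found an optimal response $\Delta a=5.67\times10^{-7}$~m for LAGEOS~2, which has $P=13349$~s and $e=0.0135$. This corresponds to $|V|=4.0\times10^{-10}$~m/s. The spectrum of \textbf{TS} ends below the frequency of $\mode$. Amplification requires a redshifted total mass below roughly $5\times10^7M_\odot$.

Our second example is therefore a lighter source (\textbf{LS}), with equal masses and redshifted total mass $10^7M_\odot$. Its redshifted chirp mass is $\mathcal M_c=4.35\times10^6M_\odot$, and it crosses $323~\mu$Hz before its last stable orbit. We use the leading-order inspiral spectrum, for which each polarization of a face-on binary has Fourier modulus
\begin{equation}\label{eq:h0}
h_0(\omega)=\sqrt{\frac5{24}}\;\frac{c}{\pi^{2/3}d_L}
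\left(\frac{G\mathcal M_c}{c^3}\right)^{5/6}\left(\frac{\omega}{2\pi}\right)^{-7/6}.
\end{equation}
The neglected post-Newtonian terms are of relative order $0.14$ for \textbf{LS}, and smaller for lighter binaries.

With this spectrum, the point-mass response of any Keplerian orbit is (Appendix~\ref{app:B})
\begin{equation}\label{eq:Vrms}
V_{\rm rms}=V_R\left(\frac Ra\right)^{1/4}\Phi(e)^{1/2},\qquad
V_R=\frac{12}{5}\,\frac{\mu}{R^2}\,h_0\!\left(2\sqrt{\mu/R^3}\right),
\end{equation}
where $\Phi(0)=1$ and $\Phi(e)\le(1-e)^{-5/12}$. The perigee must clear the Earth, so $R/a\le1-e$, and hence
\begin{equation}\label{eq:Vbound}
V_{\rm rms}\le(1-e)^{1/24}\,V_R\le V_R .
\end{equation}
The inequality also holds for any spectrum that lies below Eq.~(\ref{eq:h0}), such as one cut off at the merger. Thus no orbit about a point-mass Earth receives a larger rms kick than a grazing circular one. For \textbf{LS} at 1~Gpc, $V_R=5.85\times10^{-12}$~m/s. The tuned orbit receives $\A(R/a)^{1/4}V_R=3.9\times10^{-10}$~m/s.

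Some satellites already in orbit~\cite{Pearlman} lie close to the resonance. For Starlette, the three dominant terms of Eq.~(\ref{eq:gain}) are $m=2,1,0$. Their Earth-fixed frequencies are $296.7$, $308.4$ and $320.2~\mu$Hz, their weights are $0.458$, $0.395$ and $0.128$, and $|A_m|^2=54$, $19$ and $0.7$. This gives $\A=5.7$. The eccentricity of $0.02$ enters the rms kick only at order $e^2$. In the same way we find $\A=1.8$ for LARES and $1.01$ for LAGEOS~2.

\section{GW Detection with the double resonance}

A station measures the displacement of the satellite along its own line of sight $\hat{\bm\ell}_i$ at time $t_i$. After a kick at $t=0$, the growing part of the range residual is
\begin{equation}
\delta\ell_i=u_i\,V\,t_i,\qquad u_i=\frac{\hat{\bm\ell}_i\cdot\bm v(t_i)}{na}.
\end{equation}
The geometry enters through $\kappa^2=\langle u_i^2\rangle$, the mean over normal points. For the geocentric distance, $\kappa^2=1-\sqrt{1-e^2}\approx e^2/2$. A ground station sees the along-track drift even on a circular orbit. For stations spread uniformly over the region where the satellite is above $20^\circ$ elevation, $\kappa=0.281$ for LAGEOS~2 and $0.50$ for the tuned orbit (Appendix~\ref{app:B}).

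Let the data cover $-T_1\le t\le T$, and let all six initial elements be fitted freely. Besides the ranging noise, we allow a white acceleration noise with one-sided spectral density $S_F$ on each axis. Define
\begin{equation}
N=\frac{\sigma^2t_s}{\kappa^2},\qquad D=\frac92S_F,\qquad \beta=\left(\frac{D}{4N}\right)^{1/4}.
\end{equation}
In the limit of a long and evenly tracked arc, made precise in Appendix~\ref{app:C}, the optimal SNR is
\begin{equation}\label{eq:snr}
\rho^2=\iint j(t)\,\G(t,t')\,j(t')\,dt\,dt',\qquad
(N\partial_t^4+D)\,\G=\delta(t-t'),
\end{equation}
with $\G=\partial_t\G=0$ at both ends of the arc. For a short kick this is $V^2\G(0,0)$, and in particular
\begin{align}
\rho^2&=\frac{V^2}{3N}\,\frac{T_1^3\,T^3}{(T_1+T)^3} &&(S_F=0),\label{eq:snr0}\\
\rho^2&=\frac{V^2\beta}{2D}\Big[1-e^{-2\beta T}\big(2+\sin2\beta T-\cos2\beta T\big)\Big] &&(T_1\to\infty).\label{eq:snrD}
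\end{align}
With $T_1\to\infty$ and $\kappa^2=e^2/2$, Eq.~(\ref{eq:snr0}) reproduces the $T^3$ term of Eq.~(\ref{eq:Du}).

We first set $S_F=0$ and adopt the current precision of Ref.~\cite{Du}, which is $\sigma=3$~mm with 50,000 normal points per year. For \textbf{TS} and LAGEOS~2, the station geometry alone raises the SNR by $0.281/0.00955\approx29$. With a known initial orbit, ${\rm SNR}=5$ is then reached in 37 days rather than 356. If the orbit is fitted on an arc with $T_1=T$, both times double.

We can now bound all point-mass schemes. If the normal points are spread evenly in time along the orbit, then $\kappa^2\le\langle v^2\rangle/(na)^2=1$ for any placement of the stations. The SNR increases with $\kappa$, so Eq.~(\ref{eq:Vbound}) gives
\begin{equation}\label{eq:bound}
\rho_{\rm rms}^2\le\rho_*^2\equiv V_R^2\,\max_t\G(t,t)\big|_{\kappa=1}.
\end{equation}
This holds for one satellite on any Keplerian orbit that clears the Earth, for any $S_F$, and for any epochs of the resonance crossings, provided that each crossing is short compared with the arc and with $1/\beta$. For $S_F=0$ and an arc of length $W$, it reads $\rho_*^2=V_R^2W^3/(192\,\sigma^2t_s)$. A circular orbit about the elastic Earth, kicked in the middle of the arc, has instead
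\begin{equation}\label{eq:ratio}
\frac{\rho_{\rm rms}}{\rho_*}=\A\,\kappa\left(\frac Ra\right)^{1/4}.
\end{equation}

\begin{table}[t]
\centering
\caption{Reach for \textbf{LS}. Every row uses a fitted two-year arc centered on the kick, $\sigma=3$~mm, 50,000 normal points per year and $S_F=0$. The last column is the luminosity distance at which $\rho_{\rm rms}=5$.}\label{tab}
\smallskip
\begin{tabular}{lcccccc}
\hline\hline
 & $a$ (km) & $I$ & $\A$ & $\kappa$ & $\rho_{\rm rms}/\rho_*$ & $d_L$ (Gpc)\\
\hline
\multicolumn{7}{l}{\emph{Point-mass Earth}}\\
LAGEOS 2, geocentric~\cite{Du} & 12163 & $52.6^\circ$ & 1 & 0.0095 & 0.0081 & 0.0046\\
GUEST orbit~\cite{GUEST} & 53200 & any & 1 & $\le1$ & $\le0.72$ & $\le0.41$\\
Any orbit, Eq.~(\ref{eq:bound}) & any & any & 1 & $\le1$ & $\le1$ & $\le0.56$\\
\hline
\multicolumn{7}{l}{\emph{Elastic Earth, ground stations}}\\
LAGEOS 2 & 12163 & $52.6^\circ$ & 1.01 & 0.28 & 0.24 & 0.14\\
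LARES & 7820 & $69.5^\circ$ & 1.8 & 0.46 & 0.77 & 0.43\\
Starlette & 7335 & $49.8^\circ$ & 5.7 & 0.50 & 2.7 & 1.5\\
Tuned, inclined & 7290 & $50^\circ$ & 46 & 0.50 & 22 & 13\\
Tuned, equatorial & 7290 & $0^\circ$ & 69 & 0.50 & 33 & 19\\
\hline\hline
\end{tabular}
\end{table}

The results are collected in Table~\ref{tab}. The tuned orbit exceeds the bound by a factor of 33, and the scheme of Ref.~\cite{Du} by about 4000. Its reach corresponds to $z\approx2.3$. An equatorial satellite at this height is visible only from latitudes below $15^\circ$, so we also list an inclined orbit. The six-day duration of the kick changes these entries only at relative order $(\Gamma T)^{-2}$, because $\G$ is stationary at the center of the arc.

Concentrating the normal points of an eccentric orbit at perigee does not close the gap. For any schedule, $\kappa^2\le(1+e)/(1-e)$, the ratio of apogee to perigee radius. This is 7 for GUEST, and less than 240 for any orbit within the Earth's Hill radius of $1.5\times10^6$~km. The point-mass SNR then remains below $16\rho_*$.

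With force noise the SNR no longer grows without limit. For a short kick, Eq.~(\ref{eq:snrD}) saturates at $\rho^2=V^2\beta/2D$. On the tuned orbit the resonant part of the drive is $j=V\Gamma e^{-\Gamma t}$, and the saturated value becomes
\begin{equation}\label{eq:sat}
\rho^2=\frac{V^2\beta}{2D}\,\chi,\qquad
\chi=\frac{\Gamma(\Gamma+2\beta)}{\Gamma^2+2\Gamma\beta+2\beta^2}.
\end{equation}
At equal $S_F$ we then have $\rho_{\rm rms}/\rho_*=\A(\kappa R/a)^{1/4}\chi^{1/2}=56\,\chi^{1/2}$. This ratio is still 25 at $S_F^{1/2}=10^{-11}~{\rm m\,s^{-2}\,Hz^{-1/2}}$. The advantage survives because the Earth amplifies the signal before the satellite's own noise is added.

The absolute reach is much more fragile than this ratio, for three reasons.
\begin{enumerate}
\item[a.] \emph{Forces on the satellite.} To reach ${\rm SNR}=5$ at all, LAGEOS~2 needs $S_F^{1/2}\lesssim1.3\times10^{-14}~{\rm m\,s^{-2}\,Hz^{-1/2}}$ for \textbf{TS}. The tuned orbit needs $1.4\times10^{-14}$ in the same units for \textbf{LS} at 1~Gpc. The residual accelerations of LAGEOS~2 quoted in Ref.~\cite{Du} are of order $10^{-12}~{\rm m\,s^{-2}}$. If they vary randomly from week to week, they correspond to $S_F^{1/2}\sim10^{-9}~{\rm m\,s^{-2}\,Hz^{-1/2}}$, five orders of magnitude too large. A lower orbit also suffers more drag.

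\item[b.] \emph{Forces on the Earth.} Earthquakes and the atmosphere excite the same singlet, and tuning gives no advantage when they dominate. Suppose that their unmodeled part is stationary and broadband, and gives each normalized Stokes coefficient $\bar C_{22},\bar S_{22}$ the rms value $c_{22}$ in this line. The rms along-track acceleration is then $F_\oplus=\sqrt{15}\,\mu R^2c_{22}/a^4$, with correlation $e^{-\Gamma|t|}$, so it adds at most $4F_\oplus^2/\Gamma$ to $S_F$. The requirement above is met for $c_{22}\lesssim4\times10^{-19}$. We do not expect the Earth to be this quiet. The excitation would have to be modeled from its sources, since subtracting a gravimeter record of the mode would remove the amplified signal too.

\item[c.] \emph{Other binaries.} The confusion background~\cite{Gout} is amplified together with the signal, so we make no claim about event rates.
\end{enumerate}

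\section{Concluding remarks}

The response of a low satellite to a sub-mHz GW can be dominated by the field of the Earth that the wave has set ringing. This multiplies the change of period by about 1.8 for LARES, 6 for Starlette and 69 for a tuned orbit, so templates for such satellites must include the factor (\ref{eq:Am}).

In the noise model of Ref.~\cite{Du}, the tuned orbit reaches inspiralling SMBHBs 33 times farther than any orbit can with the point-mass response and even tracking. Starlette, which has been ranged since 1975, also lies beyond that limit. The gain is confined to binaries that radiate near 0.32~mHz, and does not replace the access of GUEST and lunar ranging to lower frequencies. For the heavier example of Ref.~\cite{Du}, the station geometry still improves the SNR by a factor of 29.

These are comparisons at equal noise, and they do not establish that a detection is feasible with present data. Equations (\ref{eq:snrD}) and (\ref{eq:sat}) show that once random forces matter, the SNR improves no faster than $\sigma^{-1/4}$. Progress therefore depends mainly on models of the forces on the satellite and of the natural excitation of $\mode$.

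\appendix
\section*{Appendix}

\section{Derivation of the amplified response}\label{app:A}

\subsection{The Love number and its strength}

Consider first a spherical, non-rotating, self-gravitating elastic Earth of density $\varrho$. Let its modes $\bm\xi_\alpha$ have frequencies $\nu_\alpha$ and be orthonormal with weight $\varrho$. Apply the potential $U(t)\,r^2Y$, where $Y$ is a real normalized harmonic of degree two. The mode amplitudes obey
\begin{equation}
\ddot c_\alpha+\nu_\alpha^2c_\alpha=O_\alpha U,\qquad
O_\alpha=\int\varrho\,\bm\xi_\alpha\cdot\nabla(r^2Y)\,d^3x .
\end{equation}
The density perturbation is $-\nabla\cdot(\varrho\bm\xi)$. Integration by parts shows that its moment against $r^2Y$ is $\sum c_\alpha O_\alpha$, so the exterior potential is $(4\pi G/5)\,r^{-3}Y\sum c_\alpha O_\alpha$. Writing this as $K\,U R^5r^{-3}Y$ gives
\begin{equation}
K(\omega)=\sum_\alpha\frac{b_\alpha\nu_\alpha^2}{\nu_\alpha^2-\omega^2},\qquad
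b_\alpha\nu_\alpha^2=\frac{4\pi G}{5R^5}\,O_\alpha^2\ge0 .
\end{equation}
Thus $\sum b_\alpha=k_2$, the static Love number. Bessel's inequality gives $\sum O_\alpha^2\le\int\varrho|\nabla(r^2Y)|^2d^3x=10\int\varrho r^4dr$. In terms of the moment of inertia $I_\oplus=(8\pi/3)\int\varrho r^4dr$, this is
\begin{equation}
\sum_\alpha b_\alpha\nu_\alpha^2\le\frac{3GI_\oplus}{R^5}=0.405\,\omega_0^2 .
\end{equation}
A sum rule of this kind is known for stars~\cite{Reis}.

We use the standard values $I_\oplus=0.3307M_\oplus R^2$ and $k_2=0.298$~\cite{PREM}, neglect the oceans, and take the fluid core to be neutrally stratified. Every other mode with $O_\alpha\ne0$ then lies at or above ${}_1S_2$, whose frequency of $680~\mu$Hz gives $\nu^2=4.834\,\omega_0^2$. The strength $b$ of $\mode$ therefore satisfies $b\le k_2$ and $b+4.834\,(k_2-b)\le0.405$, that is,
\begin{equation}
0.270\le b\le0.298 .
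\end{equation}
The remaining modes contribute less than $0.04$ to $K$ in our band, and we drop them.

Rotation and damping are included in the usual isolated-multiplet approximation~\cite{DT}, which keeps the eigenfunctions fixed. The Coriolis force adds a term linear in $m\omega$ to $\omega_0^2-\omega^2$. The denominator remains a quadratic with leading term $-\omega^2$, and its roots are the free frequencies $\omega_m-i\Gamma$ and $-\omega_{-m}-i\Gamma$. Inserting the measured roots gives Eq.~(\ref{eq:K}). The neglected change of the eigenfunctions affects $b$ at relative order $2\Omega_\oplus/\omega_0\approx0.08$. Finally, a component $e^{im\varphi-i\omega t}$ has frequency $\omega-m\Omega_\oplus$ in the Earth's frame, which gives Eq.~(\ref{eq:Am}).

\subsection{The kick on a circular orbit}

The direct and induced potentials have the same angular form, and only their tangential gradient does work. Hence $\Delta E=\int n\,\partial_\theta U_{\rm tot}\,dt$, up to relative order $J_2$. Rotation to the orbital plane gives
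\begin{equation}
Y_{2m}=\sum_{l=0,\pm2}\eta_{ml}\,d^{(2)}_{ml}(I)\,Y_{2l}(\pi/2,0)\,e^{i(l\theta+m\Omega)},
\end{equation}
where $d^{(2)}$ is the Wigner matrix and the $\eta_{ml}$ are constant phases. The term $l=0$ does no work, and the terms $l=\pm2$ of the real potential are complex conjugates. Therefore
\begin{equation}
\Delta E=4na^2\,Y_{22}(\pi/2,0)\;{\rm Re}\Big[i\,e^{2i\theta_0}\sum_m\eta_{m2}\,e^{im\Omega_0}\,d^{(2)}_{m2}(I)\,
(A_m\tilde U_m)(2\dot\theta+m\dot\Omega)\Big].
\end{equation}
This holds for any transient waveform.

Averaging $\Delta E^2$ over $\theta_0$ replaces the squared real part by half the squared modulus. Under rotations of the source, the $\tilde U_m$ form an irreducible representation. By Schur orthogonality, $\langle\tilde U_m(\omega)\tilde U_{m'}^*(\omega')\rangle$ is then $\delta_{mm'}$ times a function independent of $m$. The five frequencies equal $2n$ up to order $J_2$, a difference that matters only in $A_m$. The weights $[d^{(2)}_{m2}]^2$ are the binomial factors of Eq.~(\ref{eq:gain}) and sum to one. Division by the case $A_m=1$ proves that equation.

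On the tuned orbit, the singlet excited by the chirp decays freely as $e^{-\Gamma t}$ at a fixed phase relative to the satellite. The resonant part of the drive is therefore $V\Gamma e^{-\Gamma t}$, with the same $V$ up to relative order $1/\A$.

\section{The parameter space of orbits and stations}\label{app:B}

\subsection{Semi-major axis and eccentricity for a point-mass Earth}

Expand $q_{ij}=x^ix^j-r^2\delta_{ij}/3=\sum_kq^{(k)}_{ij}e^{-iknt}$. As in Ref.~\cite{Turner}, the absorbed energy is a sum over harmonics,
\begin{equation}
\Delta E=\frac14\int\ddot h_{ij}\,\dot q_{ij}\,dt
=\frac i4\sum_k(kn)^3\,q^{(k)}_{ij}\,\tilde h^*_{ij}(kn).
\end{equation}
The average over the orbital phase removes the cross terms in $|\Delta E|^2$. Symmetric trace-free tensors form a five-dimensional irreducible representation, so the rotation average of $|q_{ij}\tilde h^*_{ij}|^2$ is $|q|^2|\tilde h|^2/5$. The average of $|\tilde h|^2=2(|\tilde h_+|^2+|\tilde h_\times|^2)$ over the source inclination is $8h_0^2/5$. With Eq.~(\ref{eq:kick}) we obtain
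\begin{equation}\label{eq:harm}
V_{\rm rms}^2=\frac{144}{25}\,n^4a^2\sum_{k\ge1}g_k\,h_0^2(kn),\qquad
g_k=\frac{k^6|q^{(k)}|^2}{16a^4}.
\end{equation}
The $g_k(e)$ are the Peters--Mathews weights~\cite{PM}, and $g_k(0)=\delta_{k2}$. Since $h_0^2\propto\omega^{-7/3}$ and $n^4a^2n^{-7/3}\propto a^{-1/2}$, this is Eq.~(\ref{eq:Vrms}) with $\Phi=\Sigma_{7/3}$, where $\Sigma_p=\sum_kg_k(2/k)^p$.

The sums $\Sigma_2$ and $\Sigma_4$ are known~\cite{Pierro}, and follow quickly from Parseval's theorem. Set $a=n=1$ and $L=\sqrt{1-e^2}$, so that $v^2=2/r-1=\dot r^2+L^2/r^2$. Differentiation of $q_{ij}$ gives
\begin{equation}
|\dot q|^2=2L^2+\tfrac83r^2\dot r^2,\qquad
|\ddot q|^2=4\left[v^4-\frac{2\dot r^2}{r}+\frac1{r^2}-\frac13\Big(v^2-\frac1r\Big)^2\right].
\end{equation}
The Keplerian time averages are $\langle r^{-1}\rangle=1$, $\langle r^{-2}\rangle=L^{-1}$, $\langle r^{-3}\rangle=L^{-3}$ and $\langle r^2\dot r^2\rangle=e^2/2$. Hence
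\begin{equation}
\Sigma_4=\tfrac12\langle|\dot q|^2\rangle=1-\frac{e^2}3,\qquad
\Sigma_2=\tfrac18\langle|\ddot q|^2\rangle=\frac13\Big(\frac4L-1\Big).
\end{equation}
H\"older's inequality gives $\Phi\le\Sigma_2^{5/6}\Sigma_4^{1/6}$. At $e=0.75$ this is $1.49$, the value used for GUEST in Table~\ref{tab}.

For general $e$, the function
\begin{equation}
(1-e)^{1/2}\,\Sigma_2=\tfrac43(1+e)^{-1/2}-\tfrac13(1-e)^{1/2}
\end{equation}
is convex on $[0,1]$, with end values $1$ and $2\sqrt2/3$. It is therefore at most one. Together with $\Sigma_4\le1$, this proves $\Phi\le(1-e)^{-5/12}$.

A slow inspiral crosses the harmonics at different epochs $t_k$, and gives separate kicks $V_k$. The phase average again removes the cross terms, now in Eq.~(\ref{eq:snr}), so $\rho^2_{\rm rms}=\sum_k\langle V_k^2\rangle\,\G(t_k,t_k)$. Crossings outside the arc contribute nothing. The $\langle V_k^2\rangle$ are the terms of Eq.~(\ref{eq:harm}), whose sum is at most $V_R^2$. This gives Eq.~(\ref{eq:bound}).

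\subsection{The station geometry}

For the geocentric distance, the same averages give $\kappa^2=\langle\dot r^2\rangle=1-L$.

For a ground station and a circular orbit, let $\alpha$ be the angle between the station and the nadir, seen from the satellite. Averaging over azimuth gives $\kappa^2=\langle\sin^2\alpha\rangle/2$. Put $x=R/a$, $\delta=1-x^2$ and $y=\ell^2/a^2$, where $\ell$ is the range. The law of cosines gives $\cos^2\alpha=(y+\delta)^2/4y$. For stations uniform in area above the elevation $\epsilon$, the variable $y$ is uniform between
\begin{equation}
y_0=(1-x)^2\quad\text{and}\quad y_1=\Big(\sqrt{1-x^2\cos^2\epsilon}-x\sin\epsilon\Big)^2 .
\end{equation}
It follows that
\begin{equation}
\kappa^2=\frac12-\frac18\left[\frac{y_0+y_1}{2}+2\delta+\frac{\delta^2\ln(y_1/y_0)}{y_1-y_0}\right].
\end{equation}
Table~\ref{tab} uses $\epsilon=20^\circ$. For a real network, $\kappa$ should be computed from the actual normal points.

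\section{The signal-to-noise ratio of the range residual}\label{app:C}

\subsection{The model and the long-arc limit}

A Keplerian orbit has the form $\bm x=a\bm X(nt+\lambda,\bm\zeta)$, where $\bm X$ is periodic in its first argument and $\bm\zeta$ denotes four nonsingular elements of shape and orientation. The six free solutions of the linearized motion are $\bm v$, $\bm x-\frac32t\bm v$ and $\partial\bm x/\partial\bm\zeta$. Let $\bm p_i=a^{-1}\hat{\bm\ell}_i\cdot\partial\bm x/\partial\bm\zeta$, which is a bounded four-component vector.

An impulse $\delta\bm v$ at time $t'$ changes $a$ by $2a\,\bm v\cdot\delta\bm v/(na)^2$. It changes $\bm\zeta$ and the instantaneous mean longitude by $O(|\delta\bm v|/na)$. Hence, for $t>t'$,
\begin{equation}\label{eq:green}
\delta\bm x(t)=-3(t-t')\,\frac{\bm v(t')\cdot\delta\bm v}{(na)^2}\,\bm v(t)+O(|\delta\bm v|/n),
\end{equation}
with a constant that depends only on $e$. The signal in the ranges is thus
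\begin{equation}
d_i=u_i\,s(t_i)+O(J/n),\qquad s(t)=\int^t(t-t')\,j(t')\,dt',\qquad J=\int|\bm F|\,dt .
\end{equation}
The GW also displaces the stations, but this effect is bounded and transient, and does not survive the limit below.

Let $X$ be the matrix of the six free solutions projected on the lines of sight, and let $\sigma^2\mathbb I+C$ be the noise covariance, with $C$ due to the random force. The best linear filter that is insensitive to the initial orbit has
\begin{equation}\label{eq:gls}
\rho^2=\min_{c}\,(d-Xc)^{\sf T}(\sigma^2\mathbb I+C)^{-1}(d-Xc).
\end{equation}

Put $W=T_1+T$. The long-arc limit is $nW\to\infty$ at fixed $e$, $T_1/T$ and $\beta W$. By even tracking we mean that, for every subinterval occupying a fixed fraction $\phi$ of the arc,
\begin{equation}\label{eq:even}
\frac{t_s}{W}\sum_{t_i\in\,\text{subinterval}}(u_i,\bm p_i)^{\sf T}(u_i,\bm p_i)\;\to\;\phi\,\Lambda ,
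\end{equation}
where $\Lambda$ is positive definite and $\Lambda_{11}=\kappa^2$. Gaps between passes are allowed. For the stations of Appendix~\ref{app:B}, positivity holds because $\langle\hat{\bm\ell}\hat{\bm\ell}^{\sf T}\rangle$ is positive definite and the five periodic free solutions are independent. For the geocentric distance, the unobservable combinations of elements are omitted. We now show that Eq.~(\ref{eq:snr}) holds with an error $o(J^2W^3/N)$.

\subsection{Reduction to one dimension}

By Eq.~(\ref{eq:green}), the random force produces a white drive $j$ of intensity $Dv^2/(na)^2$. This intensity is periodic with mean $D$. Therefore
\begin{equation}
C_{ik}=u_iu_k\,D\int_{-T_1}^{\min(t_i,t_k)}(t_i-t)(t_k-t)\,dt+O(DW^2/n).
\end{equation}
The matrix has $W/t_s$ rows, so the remainder has operator norm $\sigma^2\,O[(\beta W)^4/nW]$. Since the covariance is at least $\sigma^2\mathbb I$, dropping the remainder changes $\rho^2$ by a factor that tends to one.

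The leading term has the form $BB^{\sf T}$, where $B$ integrates a function twice and multiplies it by $u_i\sqrt D$. We use the identity
\begin{equation}
y^{\sf T}(\sigma^2\mathbb I+BB^{\sf T})^{-1}y=\min_w\big\{|y-Bw|^2/\sigma^2+\|w\|^2\big\},
\end{equation}
familiar from spline smoothing~\cite{Wahba}. Write $\ddot z=\sqrt D\,w$, and let the free initial value and slope of $z$ represent the first two free solutions. Equation~(\ref{eq:gls}) becomes
\begin{equation}\label{eq:disc}
\min_{z,\bm c}\left\{\frac1{\sigma^2}\sum_i\big[u_i(s-z)(t_i)-\bm p_i\cdot\bm c+\varepsilon_i\big]^2
+\frac1D\int\ddot z^2dt\right\},
\end{equation}
where $\varepsilon_i=O[(J+|\dot z(-T_1)|)/n]$. For $D=0$, the function $z$ is restricted to be linear.

Measure time in units of $W$, the quantities $s,z,\bm c$ in units of $JW$, and the functional in units of $J^2W^3/N$. Then $s$ is uniformly bounded and Lipschitz, and the trial $z=\bm c=0$ shows that the minimum is bounded. At the minimum, $\int\ddot z^2$ is therefore bounded. By the positivity of $\Lambda$, so are $\bm c$ and the initial value and slope of $z$.

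On such a bounded set the $\varepsilon_i$ tend to zero, and the functions $s-z$ are equicontinuous. They can be approximated uniformly by step functions, so Eq.~(\ref{eq:even}) applies uniformly. The first term of Eq.~(\ref{eq:disc}) thus tends to
\begin{equation}
\frac1{\sigma^2t_s}\int\Big[\kappa^2(s-z-\bm e\cdot\bm c)^2+\bm c^{\sf T}\Lambda'\bm c\Big]dt .
\end{equation}
Here we have completed the square: $\bm e$ is a constant vector, and $\Lambda'$ is the positive Schur complement of $\kappa^2$ in $\Lambda$. The constant $\bm e\cdot\bm c$ can be absorbed in $z$ at no cost, so $\bm c=0$ is optimal. We are left with
\begin{equation}\label{eq:var}
\rho^2=\min_z\int_{-T_1}^{T}\left[\frac{(s-z)^2}{N}+\frac{\ddot z^2}{D}\right]dt .
\end{equation}
This increases with $\kappa$, as used in Eq.~(\ref{eq:bound}). For that upper bound the positivity of $\Lambda$ is not needed, since one may simply insert $\bm c=0$ and the minimizer of Eq.~(\ref{eq:var}) into Eq.~(\ref{eq:disc}).

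To find the minimum, let $\psi=\int\G j\,dt'$ and put $z=s-N\ddot\psi$. Then $\ddot z=j-N\psi^{(4)}=D\psi$. The first variation of Eq.~(\ref{eq:var}) is $2\int(\psi\,\delta\ddot z-\ddot\psi\,\delta z)\,dt$, which vanishes because $\psi=\dot\psi=0$ at both ends. The functional is convex, so this $z$ is the minimizer. The minimum is $\int(N\ddot\psi^2+D\psi^2)\,dt=\int\psi j\,dt$, which proves Eq.~(\ref{eq:snr}).

\subsection{Closed forms}

For $D=0$, Eq.~(\ref{eq:var}) is the residual of a straight-line fit to the ramp $s=V\max(t,0)$. Subtracting the projections on the constant and on the centered time gives
\begin{equation}
\frac{N\rho^2}{V^2}=\frac{T^3}{3}-\frac{T^4}{4W}-\frac{T^4(T+3T_1)^2}{12W^3}=\frac{T_1^3T^3}{3W^3},
\end{equation}
which is Eq.~(\ref{eq:snr0}).

For $D>0$, the Green function on the whole line is
\begin{equation}
\G_\infty(t)=\frac{\beta}{2D}\,e^{-\beta|t|}\big(\cos\beta t+\sin\beta|t|\big).
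\end{equation}
To satisfy the two conditions at $t=T$, we add the homogeneous solution
\begin{equation}
-\frac{\beta}{2D}\,e^{-\beta(T+\tau)}\Big[(\cos\beta T+\sin\beta T)\cos\beta\tau+(\cos\beta T+3\sin\beta T)\sin\beta\tau\Big],
\end{equation}
where $\tau=T-t$. The sum at $t=0$ gives Eq.~(\ref{eq:snrD}). Finally, the drive $V\Gamma e^{-\Gamma t}$ has autocorrelation $\frac12V^2\Gamma e^{-\Gamma|t|}$, and its integral against $\G_\infty$ gives Eq.~(\ref{eq:sat}).

\end{document}
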